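\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\BE}{\widetilde{\Ric}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{A short proof of exponential entropy decay\\
for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinetic Fokker-Planck equations on the torus, with a general velocity field and
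a general diffusion matrix, are considered. Calogero proved that the entropy
decays exponentially if the coefficients satisfy certain geometric
inequalities. A short proof of this theorem is given, which uses no modified
entropy. One pointwise identity, for a square that vanishes at the initial
time, bounds a time average of the spatial Fisher information by the entropy
dissipation. It follows that a fixed fraction of the entropy is lost in every
time interval of a fixed length. The constants are explicit, and decay is
obtained for all initial data of finite entropy.
\end{abstract}

\section{Introduction}

Particles immersed in a heat bath feel noise and friction through their momentum
$p$ alone. Their position $x$ relaxes only because the momentum transports it.
In a periodic box, a linear model for their distribution $f(t,x,p)$ is
\begin{equation}\label{FP}
\partial_tf+v(p)\cdot\nabla_xf=\nabla_p\cdot\big(D(\nabla_pf+f\nabla_pE)\big)\:,
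\end{equation}
with velocity field $v(p)$, positive definite diffusion matrix $D(p)$ and energy
$E(p)$. The classical Kramers equation has $v=p$, $D=\mathbb{I}$, $E=|p|^2/2$.
In relativistic models $v$ is nonlinear and $D$ is not constant.

Let $h$ be the ratio of $f$ to the equilibrium, which is proportional to
$e^{-E}$. The entropy $\D$ of $h$ decreases at the rate $\I_{pp}$, the Fisher
information in the momentum variable. When $h$ does not depend on $x$,
exponential decay follows from a logarithmic Sobolev inequality
$\D\lesssim\I_{pp}$, as in the work of Bakry and \'Emery~\cite{BE}. In general
the most one can ask is $\D\lesssim\I_{pp}+\I_{xx}$, where $\I_{xx}$ is a
spatial Fisher information, and this last term is absent from the dissipation.

For the classical equation, exponential convergence was obtained by H\'erau and
Nier~\cite{HN} with spectral methods and by Villani~\cite{Vil} with a modified
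entropy. Calogero~\cite[Th.~1]{Cal} extended the second approach to~\eqref{FP},
regarding $g=D^{-1}$ as a Riemannian metric. He works with the functional
\[
k\,\D+a\,\I_{pp}+2b\,\I_{xp}+c\,\I_{xx}\:,
\]
where $\I_{xp}$ is a mixed term. The three Fisher-type terms are differentiated
separately, the resulting expressions are estimated with the help of ten
auxiliary parameters, and $a,b,c,k$ are then adjusted so as to make the
functional both coercive and exponentially decreasing. We know of no other proof
of his theorem in its full generality. (The relativistic equation with a
confining potential is treated in weighted $L^2$ and Sobolev spaces
in~\cite{AT}.)

The purpose of this paper is to prove the same theorem with a single short
computation. Let $\nabla$ be the gradient of $g$, let
$\sA h=(\partial_{x^I}h)\nabla v^I$, and put
\[
\Phi=t\,\frac{|2\nabla h+t\sA h|^2}{h}\:.
\]
In the evolution of $\Phi$, the explicit dependence on time and the transport
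together produce a difference of squares,
\[
\ip{2\nabla h+t\sA h}{2\nabla h-t\sA h}=4|\nabla h|^2-t^2|\sA h|^2\:,
\]
in which the missing term appears with the good sign. Everything produced by the
diffusion has an extra factor $t$. Moreover, as $\Phi$ is a square, the diffusion
yields just one second order dissipation term, so there are no competing terms
to balance. Since $\Phi$ is non-negative and vanishes at $t=0$, integration over
a short interval gives
\begin{equation}\label{key}
\int_0^\tau t^2\,\I_{xx}\,dt\leq 12\int_0^\tau\I_{pp}\,dt\:.
\end{equation}
By the logarithmic Sobolev inequality, $\D(\tau)$ is then bounded by a multiple of
$\D(0)-\D(\tau)$, and the theorem follows. Neither coercivity nor decay of $\Phi$
is needed.

The ingredients have a history. The powers $t,t^2,t^3$ in the expansion of $\Phi$
are those introduced by H\'erau~\cite{Her} to prove short time regularization,
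and used for the entropy in~\cite[App.~A.21]{Vil}; there they enter a positive
definite quadratic form, whereas ours has rank one. For the classical equation,
twisted gradients with constant coefficients were used by Baudoin~\cite{Bau}, and
Monmarch\'e~\cite{Mon1} added a single such square to the entropy. The chain
rule~\eqref{chain} below is the familiar one of $\Gamma$ calculus,
see~\cite{Mon2}. The ratio $2:t$ occurs in the reverse logarithmic Sobolev
inequality for the Kolmogorov operator~\cite{BGM}; see~\cite{GW} for related
gradient bounds. The deduction of decay from an inequality over a time window is
used in~\cite{AAMN} for the $L^2$ norm, and in~\cite{LL} for the entropy of the
classical equation, where the inequality is proved by optimal transport. What we
add is the observation that the square $\Phi$ gives~\eqref{key} directly, under
the assumptions of~\cite{Cal}, although $\sA$ does not commute with the
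diffusion.

Sections~\ref{setup} and~\ref{main} contain the notation and the statement, and
Section~\ref{proof} the proof. As in~\cite{Cal}, the proof is written for regular
solutions. The passage to arbitrary data, which is only indicated there, is
carried out in the Appendix. No estimate from~\cite{Cal} is used.

\section{Set-up}\label{setup}

Let $x\in\T^N$, a torus of unit volume, and $p\in\R^M$. On $\R^M$ we are given a
$C^2$ Riemannian metric $g$, real functions $v^1,\dots,v^N$ of class $C^3$, and a
probability measure $d\mu=\Theta e^{-E}dp$ with $E\in C^2$. The symbols $\nabla$,
$\Div\!$, $\Delta$, $\ip{\cdot}{\cdot}$ and $|\cdot|$ refer to $g$ and involve the
variable $p$ only. Tensors may depend on the parameters $(t,x)$. Their indexes
are raised and lowered with $g$, and their norm is the Hilbert-Schmidt norm. We
write $\partial_I=\partial_{x^I}$ and sum over repeated indexes. Put
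\[
u=\frac{e^{-E}}{\sqrt{\det g}}\:,\qquad W=\nabla\log u\:,\qquad
\BE=\Ric-\nabla^2\log u\:.
\]
The divergence with respect to $\mu$ of a vector field $X$, and of a second order
tensor $S$, is given in an orthonormal frame by
\[
\delta X=\nabla_iX_i+W_iX_i\:,\qquad(\delta S)_j=\nabla_iS_{ij}+W_iS_{ij}\:.
\]
Thus $\int\delta X\,d\mu=0$ if $X$ has compact support. The operators
\[
L=\delta\nabla=\Delta+\nabla_W\:,\qquad T=v^I\partial_I\:,\qquad
\K=\partial_t+T-L
\]
act on functions and on vector fields. The equation to be studied is
\begin{equation}\label{eq}
\K h=0\:,\qquad h(0)=\hin\:.
\end{equation}
For $N=M$ and $g=D^{-1}$ this is~\eqref{FP}, with $f=\Theta e^{-E}h$.

\begin{Lemma}\label{rules}
For a function $f$, a vector field $X$ and a symmetric tensor $S$,
\begin{itemize}
\item[(i)] $\delta(fS)=f\,\delta S+S\nabla f$ and
$\delta(SX)=\ip{\delta S}{X}+\ip{S}{\nabla X}$;
\item[(ii)] $\K(fX)=(\K f)X+f\,\K X-2\nabla_{\nabla f}X$, also when $X$ is a
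function, and $\K|X|^2=2\ip{X}{\K X}-2|\nabla X|^2$;
\item[(iii)] $\nabla Lf=L\nabla f-\BE\,\nabla f$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) and (ii) are the Leibniz rule. For (iii), add
$\nabla\ip{W}{\nabla f}=\nabla_W\nabla f+(\nabla^2\log u)\nabla f$ to Bochner's
formula $\nabla\Delta f=\Delta\nabla f-\Ric\,\nabla f$.
\end{proof}

Finally we define
\[
\sA f=(\partial_If)\,\nabla v^I\:,\qquad
\sC f=(\partial_If)\,\nabla^2v^I\:,\qquad
\sR f=(\partial_If)\,L\nabla v^I
\]
and, with integrals over $\T^N\times\R^M$ always taken with respect to $dx\,d\mu$,
\[
\D[h]=\int h\log h\:,\qquad\I_{pp}[h]=\int\frac{|\nabla h|^2}{h}\:,\qquad
\I_{xx}[h]=\int\frac{|\sA h|^2}{h}\:.
\]

\section{Main result}\label{main}

The following are Assumptions 1--5 of~\cite{Cal}. For $\xi\in\R^N$ let
$v_\xi=\xi_Iv^I$; the quadratic forms called $A,B,C,R$ in~\cite{Cal} are
$|\nabla v_\xi|^2$, $|\Div\nabla^2v_\xi|^2$, $|\nabla^2v_\xi|^2$,
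$|(\nabla^2v_\xi)W|^2$.

\begin{assumption}\label{a1}
$\sigma_1g\leq\BE\leq\sigma_2g$ for some constants $0\leq\sigma_1\leq\sigma_2$.
\end{assumption}
\begin{assumption}\label{a2}
If $\xi\neq0$, then $\nabla v_\xi$ vanishes nowhere.
\end{assumption}
\begin{assumption}\label{a3}
There is $\alpha>0$ such that every smooth $h>0$ with $\int h=1$ satisfies
\begin{equation}\label{lsi}
2\alpha\,\D[h]\leq\I_{xx}[h]+\I_{pp}[h]\:.
\end{equation}
\end{assumption}
\begin{assumption}\label{a4}
There are $\beta,\gamma\geq0$ such that, for all $\xi$,
\[
|\Div\nabla^2v_\xi|^2\leq\beta\,|\nabla v_\xi|^2\:,\qquad
|\nabla^2v_\xi|^2\leq\gamma\,|\nabla v_\xi|^2\:.
\]
\end{assumption}
\begin{assumption}\label{a5}
There is $\omega\geq0$ such that
$|(\nabla^2v_\xi)W|^2\leq\omega\,|\nabla v_\xi|^2$ for all $\xi$.
\end{assumption}

Note that $L\nabla v_\xi=\Div\nabla^2v_\xi+(\nabla^2v_\xi)W$. Choosing
$\xi_I=\partial_If$ at each point, we obtain from Assumptions~\ref{a1},
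\ref{a4} and~\ref{a5}
\begin{equation}\label{bounds}
|\BE\,X|\leq\sigma_2|X|\:,\qquad|\sC f|\leq\sqrt\gamma\,|\sA f|\:,\qquad
|\sR f|\leq\kappa\,|\sA f|\:,
\end{equation}
where $\kappa=\sqrt\beta+\sqrt\omega$.

The theorem covers both kinds of solutions considered in~\cite{Cal}. The first
are the \emph{regular} solutions: smooth, positive, with $\I_{xx}+\I_{pp}$ locally
bounded in time, and such that one may differentiate under the integral sign and
integrate by parts in $p$ without boundary terms. The second are the $L^1$
solutions of the Cauchy problem with arbitrary non-negative data. These are
defined in the Appendix whenever the coefficients are smooth and $g$ is complete,
which includes the setting of the existence theorem in~\cite[App.~A]{Cal}.

\begin{Theorem}\label{theo}
Suppose that Assumptions~\ref{a1}--\ref{a5} hold, and set
\[
\tau=\frac{1}{1+8(\sigma_2+\gamma+\kappa)}\:,\qquad
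\eta=\frac{\alpha\tau^3}{20}\:,\qquad\lambda=\frac{\log(1+\eta)}{\tau}\:.
\]
Let $h$ be a solution of~\eqref{eq} with $\hin\geq0$, $\int\hin=1$ and
$\D[\hin]<\infty$. Then, for all $t\geq0$,
\begin{equation}\label{decay}
\D[h(t)]\leq(1+\eta)\,e^{-\lambda t}\,\D[\hin]\:.
\end{equation}
In particular, if $\I_{xx}[\hin]+\I_{pp}[\hin]$ is finite,
\begin{equation}\label{decay2}
\D[h(t)]\leq\frac{1+\eta}{2\alpha}\,
\big(\I_{xx}[\hin]+\I_{pp}[\hin]\big)\,e^{-\lambda t}\:.
\end{equation}
\end{Theorem}

\begin{Remark}
Inequality~\eqref{decay2} is the conclusion of~\cite[Th.~1]{Cal}. The two special
cases mentioned there, $(\nabla^2v^I)W\equiv0$ and $\nabla^2v^I\equiv0$, correspond
to $\omega=0$ and to $\beta=\gamma=\omega=0$. The Csisz\'ar-Kullback inequality
turns~\eqref{decay} into $\|h(t)-1\|_{L^1}=O(e^{-\lambda t/2})$.
\end{Remark}

\begin{Remark}
Assumption~\ref{a1} enters only through~\eqref{bounds}, so it may be weakened to
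$-\sigma_2g\leq\BE\leq\sigma_2g$.
\end{Remark}

\section{Proof of the main result}\label{proof}

\subsection{Evolution of the square}

Let $h$ and $w>0$ be smooth solutions of $\K h=\K w=0$, and define
\[
Z=2\nabla h+t\sA h\:,\qquad Y=\frac Zw\:,\qquad\Phi=t\,\frac{|Z|^2}{w}\:,\qquad
V=\nabla\Phi-4t^2(\sC h)Y\:.
\]
The choice that proves the theorem is $w=h$. The choice $w=1$ serves only in the
Appendix.

\begin{Lemma}\label{identity}
At every point,
\begin{align}\label{id}
(\partial_t+T)\Phi-\delta V={}&\frac{4|\nabla h|^2-t^2|\sA h|^2}{w}
-2tw|\nabla Y|^2\nonumber\\
&+4t^2\ip{\sC h}{\nabla Y}+2t\,\ip{Y}{t\sR h-2\BE\,\nabla h}\:.
\end{align}
\end{Lemma}
\begin{proof}
Take the gradient of $\K h=0$. Since $\nabla Th=T\nabla h+\sA h$,
Lemma~\ref{rules}(iii) gives
\[
\K\nabla h=-\sA h-\BE\,\nabla h\:.
\]
The coefficients do not depend on $x$, so $\K\partial_Ih=0$. Hence, by (ii) and (i),
\[
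\K\sA h=-\sR h-2(\nabla^2v^I)\nabla\partial_Ih=\sR h-2\,\delta(\sC h)\:.
\]
Therefore
\begin{equation}\label{KZ}
\K Z=-\sA h-2\BE\,\nabla h+t\sR h-2t\,\delta(\sC h)\:.
\end{equation}
Next, (ii) and $\K w=0$ give $\K Z=w\,\K Y-2\nabla_{\nabla w}Y$ and
\begin{align}\label{chain}
\K\big(w|Y|^2\big)&=2w\ip{Y}{\K Y}-2w|\nabla Y|^2-4\ip{Y}{\nabla_{\nabla w}Y}
\nonumber\\
&=2\ip{Y}{\K Z}-2w|\nabla Y|^2\:.
\end{align}
As $\Phi=tw|Y|^2$, it follows that
$\K\Phi=\ip{Y}{Z+2t\K Z}-2tw|\nabla Y|^2$. Inserting~\eqref{KZ} and using
\[
\ip{Y}{Z-2t\sA h}=\frac{4|\nabla h|^2-t^2|\sA h|^2}{w}\:,\qquad
\ip{Y}{\delta(\sC h)}=\delta\big((\sC h)Y\big)-\ip{\sC h}{\nabla Y}\:,
\]
we arrive at~\eqref{id}.
\end{proof}

\subsection{A differential inequality}

\begin{Proposition}\label{ineq}
For $0<t\leq\tau$,
\begin{equation}\label{pointwise}
(\partial_t+T)\Phi-\delta V+tw|\nabla Y|^2+\frac{t^2|\sA h|^2}{2w}
\leq\frac{6|\nabla h|^2}{w}\:.
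\end{equation}
\end{Proposition}
\begin{proof}
Let $a=2|\nabla h|$ and $b=t|\sA h|$, so that $|Y|\leq(a+b)/w$. By~\eqref{bounds},
the second line of~\eqref{id} is at most
\[
4t\sqrt\gamma\,b\,|\nabla Y|+\frac{2t(a+b)(\kappa b+\sigma_2a)}{w}
\leq tw|\nabla Y|^2+4t(\gamma+\kappa+\sigma_2)\,\frac{a^2+b^2}{w}\:.
\]
Since $4\tau(\gamma+\kappa+\sigma_2)\leq1/2$, the right hand side of~\eqref{id} does
not exceed $(3a^2-b^2)/(2w)-tw|\nabla Y|^2$, which is the claim.
\end{proof}

\subsection{Completion of the proof}\label{completion}

Let $h$ be a regular solution, and write $\D(t)=\D[h(t)]$. The mass is conserved,
so $\D\geq0$. Integration of $\K(h\log h)=-|\nabla h|^2/h$ gives
\begin{equation}\label{entropy}
\D(s)-\D(t)=\int_s^t\I_{pp}\,dt'\:,\qquad 0\leq s\leq t\:.
\end{equation}
Now take $w=h$ and integrate~\eqref{pointwise} over
$(0,\tau)\times\T^N\times\R^M$. The terms $T\Phi$ and $\delta V$ have zero
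integral, while $\Phi(0)=0$ and $\Phi(\tau)\geq0$. This proves~\eqref{key}. Using
in turn the monotonicity of $\D$, then~\eqref{lsi}, then~\eqref{key}
and~\eqref{entropy} with $\tau\leq1$, we find
\[
\frac{2\alpha\tau^3}{3}\,\D(\tau)\leq2\alpha\int_0^\tau t^2\,\D(t)\,dt
\leq\int_0^\tau t^2(\I_{xx}+\I_{pp})\,dt\leq13\,\big(\D(0)-\D(\tau)\big)\:.
\]
Since $2/39>1/20$,
\begin{equation}\label{step}
\D(\tau)\leq(1+\eta)^{-1}\,\D(0)\:.
\end{equation}
The equation is autonomous, so~\eqref{step} can be iterated. For
$n\tau\leq t<(n+1)\tau$ we get
\[
\D(t)\leq\D(n\tau)\leq(1+\eta)^{-n}\,\D(0)\leq(1+\eta)^{1-t/\tau}\,\D(0)\:.
\]
This is~\eqref{decay}, and~\eqref{decay2} follows by applying~\eqref{lsi} to
$\hin$.\qed

\appendix
\section{Appendix: Solutions of the Cauchy problem}

Here we justify the integrations of Section~\ref{completion} for a dense class of
data, and then pass to the limit. Assume that $g,v,E$ are smooth and that $g$ is
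complete. The existence theorem of~\cite[App.~A]{Cal} requires smoothness, $N=M$
and $g^{ij}=o(|p|^2)$. The last condition implies completeness, because it gives
$g\geq c\,(1+|p|^2)^{-1}\mathbb{I}$.

On a complete manifold with finite measure $\mu$, the diffusion $p_t$ generated by
$L$ does not explode~\cite[Ch.~11]{Gri}, and it leaves $\mu$ invariant. The
solution of~\eqref{eq} is $h(t)=P_t\hin$, where
\[
P_tf(x,p)=\mathbb{E}_p\,f\Big(x-\int_0^tv(p_s)\,ds,\ p_t\Big)\:.
\]
This Markov semigroup preserves $dx\,d\mu$ and commutes with translations in $x$.
It is a contraction in $L^1$ and, by Jensen's inequality, it does not increase
$\D$. Its generator in $L^2$ extends $L-T$ on $C_c^\infty$. Hence it coincides
with the semigroup of~\cite[App.~A]{Cal}, which is generated by the closure of
that operator.

In Steps 1 and 2 the datum $\hin$ is smooth, positive, of unit mass, and constant
outside a compact set. Then $h$, $1/h$ and $\partial_Ih$ are bounded, and
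$h(t)\to\hin$ pointwise as $t\to0$. Moreover $h$ is smooth for $t>0$. Indeed, by
Assumption~\ref{a2} the fields $\partial_{p^i}$, $\partial_t+T$ and their brackets
$(\partial_{p^i}v^I)\partial_I$ span all directions, so $\K$ is hypoelliptic by
H\"ormander's theorem~\cite{Hor}. Let
\[
Q_\varepsilon=(\varepsilon,\tau)\times\T^N\times\R^M\:,\qquad Q=Q_0\:,\qquad
\chi_n(p)=\big(1-\mathrm{dist}_g(0,p)/n\big)_+\:.
\]
The functions $\chi_n$ have compact support, increase to $1$, and satisfy
$|\nabla\chi_n|\leq1/n$.

\subsubsection*{Step 1: $\nabla h$ and $\sA h$ belong to $L^2(Q)$.}
Testing $\K(h^2)=-2|\nabla h|^2$ with $\chi_n^2$ gives
\[
2\|\chi_n\nabla h\|_{L^2(Q_\varepsilon)}^2\leq\|h\|_\infty^2
+\frac4n\,\|h\|_\infty\|\chi_n\nabla h\|_{L^2(Q_\varepsilon)}\:,
\]
whence $\nabla h\in L^2(Q)$. Testing $\K(h\log h)=-|\nabla h|^2/h$ in the same way
then produces an error $O(1/n)$, which proves~\eqref{entropy} on $[0,\tau]$.

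By~\eqref{lsi} for functions of $p$ alone, $\mu$ satisfies a logarithmic Sobolev
inequality for the metric $g$. Herbst's theorem~\cite[Prop.~5.4.1]{BGL} says that
in this case $e^\varphi\in L^1(d\mu)$ for every Lipschitz function $\varphi$. By
Assumptions~\ref{a2} and~\ref{a4}, the function $\varphi=\log|\nabla v^I|^2$ is
smooth and $|\nabla\varphi|\leq2\sqrt\gamma$. So $\nabla v^I\in L^2(d\mu)$, and
$\sA h\in L^2(Q)$.

\subsubsection*{Step 2: Proof of~\eqref{key}.}
Let $w=1$ or $w=h$. By Step 1, $Y$ and $Z$ are in $L^2(Q)$. Thus
$\Phi/t\in L^1(Q)$, and $\int\Phi(\varepsilon)\to0$ along some sequence
$\varepsilon\to0$. Since $\Phi=t\ip{Y}{Z}$ and $t\leq1$,
\[
|V|\leq t\,|Y|\big(w|\nabla Y|+|\nabla Z|+4\sqrt\gamma\,|\sA h|\big)\:.
\]
Young's inequality gives
\[
|\nabla\chi_n^2|\,|V|\leq\frac12\chi_n^2\,tw|\nabla Y|^2
+\frac1n\chi_n^2\,t|\nabla Z|^2+\frac Gn\:,
\]
where $G=(2w+1)|Y|^2+8\sqrt\gamma\,|Y||\sA h|$ is in $L^1(Q)$.
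Testing~\eqref{pointwise} with $\chi_n^2$, we therefore obtain
\begin{align*}
\frac12\int_{Q_\varepsilon}\chi_n^2\Big(tw|\nabla Y|^2+\frac{t^2|\sA h|^2}{w}\Big)
\leq{}&6\int_Q\frac{|\nabla h|^2}{w}
+\frac1n\int_{Q_\varepsilon}\chi_n^2\,t|\nabla Z|^2\\
&+\frac1n\int_QG+\int\Phi(\varepsilon)\:.
\end{align*}
Take first $w=1$. Then $Y=Z$, and for $n\geq4$ the term with $\nabla Z$ is absorbed
on the left. Letting $\varepsilon\to0$ and $n\to\infty$ shows that
$t|\nabla Z|^2\in L^1(Q)$. Take now $w=h$. In the same limit the last three terms
vanish, and~\eqref{key} follows. With~\eqref{key} and~\eqref{entropy} at hand,
Section~\ref{completion} yields~\eqref{step}.

\subsubsection*{Step 3: General data.}
Let $\hin$ be any probability density of finite entropy. By truncating it from
above and below, smoothing and normalizing, we find data $f_k$ of the above kind
such that $f_k\to\hin$ in $L^1$ and $\D[f_k]\to\D[\hin]$. Then
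$P_\tau f_k\to P_\tau\hin$ in $L^1$, and Fatou's lemma shows that~\eqref{step}
holds for $\hin$. Iteration gives~\eqref{decay} as before.

For~\eqref{decay2} it remains to extend~\eqref{lsi} to non-smooth $\hin$. In this
case $\I_{xx}+\I_{pp}$ means $4\int(|\sA\phi|^2+|\nabla\phi|^2)$, with
$\phi=\sqrt{\hin}$. By Assumption~\ref{a2}, the norm
$(\int\phi^2+|\sA\phi|^2+|\nabla\phi|^2)^{1/2}$ is locally equivalent to the $H^1$
norm. Hence a partition of unity and mollification provide smooth functions
$\phi_k$ converging to $\phi$ in this norm. Apply~\eqref{lsi} to $\phi_k^2+1/k$,
normalized to unit mass, and use Fatou's lemma once more.\qed

\end{document}
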